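\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=156mm,textheight=240mm,centering]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{bannaiproblem}{Problem (Bannai)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bp}{\mathbf p}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cay}{\operatorname{cay}}
\newcommand{\dd}{\,\mathrm d}

\title{Rational Designs from Disjoint Copies and Trades}
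\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Misawa, Sawa, and \v{S}piranec recently proved that spheres, orthogonal and unitary groups, Grassmannians, and rational ellipsoids with a rational point carry rational designs of every strength.
We give a short elementary proof that treats all these spaces at once.
Repeated doubling produces $2^r$ disjoint rotated copies of a finite rational set with a common denominator of size $\exp(O(r^2))$.
Two subfamilies of copies then have the same moments, and trading one for the other lowers the largest multiplicity of a design with repeated points.
The proof uses no characters, prime numbers, or valuations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\mu$ be a Borel probability measure on a compact set $Z\subseteq\R^d$, and write $\mathcal P_t(Z)$ for the space of real polynomial functions of degree at most $t$ on $Z$.
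We consider nonempty finite multisets $\fX$ on $Z$ such that, counting multiplicities,
\begin{equation}\label{eq:design}
\sum_{\bx\in\fX}\varphi(\bx)=|\fX|\int_Z\varphi\dd\mu
\qquad(\varphi\in\mathcal P_t(Z)).
\end{equation}

\begin{definition}
A nonempty finite multiset satisfying \eqref{eq:design} is a \emph{multiset $t$-design}.
It is a \emph{$t$-design} if no point is repeated, and it is \emph{rational} if its points lie in $Z(\Q):=Z\cap\Q^d$.
\end{definition}

On the unit sphere these are the spherical designs of Delsarte--Goethals--Seidel~\cite{DGS}.
They exist for all $t$ by the theorem of Seymour--Zaslavsky~\cite{SZ}, which gives no arithmetic information about the points.
The following question is recorded in \cite[Section~1.2]{CXX}.

\begin{bannaiproblem}
Determine the pairs $(Z,\mu)$ that admit rational $t$-designs for all $t$.
\end{bannaiproblem}

Cui--Xia--Xiang~\cite{CXX} obtained rational multiset designs in great generality, and they removed the repetitions when $Z$ is a suitable open set.
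For spheres they left the question open, even for $t=4$ on the circle.
Xiang~\cite[Conjecture~1.4]{Xiang} conjectured that each strength is attained by a rational design on some sphere.
Both questions were settled by Misawa--Sawa--\v{S}piranec~\cite{MSS}; independently, Cheng--Hu--Yu~\cite{CHY} constructed optimal rational designs on the circle for $4\leq t\leq7$.
The purpose of this paper is to give a simpler proof of the existence theorem of \cite{MSS}.

\begin{theorem}[{\cite[Theorems~3.11 and~5.2, Propositions~3.13--3.15]{MSS}}]\label{thm:main}
Let $Z$ be one of the following spaces, with its invariant probability measure $\mu$:
\begin{enumerate}
\item[\rm(i)] the sphere $\mathbb S^{n-1}$, or more generally an ellipsoid $\{\bx\in\R^n:\bx^{\mathsf T}M\bx=1\}$ with a rational point, where $n\geq2$ and $M$ is a positive-definite symmetric rational matrix;
\item[\rm(ii)] the group $\mathrm O(n)$ or $\mathrm{SO}(n)$ with $n\geq2$, or $\mathrm U(n)$ with $n\geq1$;
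\item[\rm(iii)] the Grassmannian of orthogonal projections of rank $\ell$ on $\R^n$ or $\C^n$, where $1\leq\ell<n$.
\end{enumerate}
Let $t\geq1$, and let $E\subseteq Z$ be finite or, more generally, closed with $\mu(E)=0$.
Then $Z\setminus E$ contains a rational $t$-design.
\end{theorem}

The statements in \cite{MSS} have $E$ finite, and on the sphere they also exclude the closed null set $\{x_1=x_2=0\}$.
Unitary $t$-designs are obtained from (ii) at strength $2t$, and projective designs from (iii) with $\ell=1$.

The proof in \cite{MSS} starts from a rational multiset design and separates all its points simultaneously.
This requires a Prouhet--Tarry--Escott (PTE) solution with one block for each occurrence of a point.
The blocks are built in the norm-one group of an imaginary quadratic field, from infinitely many independent elements supplied by the Chebotarev density theorem.
Prime-ideal valuations then show that the new points are distinct.
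For each space, one must also decompose the polynomials into eigenfunctions of this group and find an equivariant function that is nonzero on a dense set.
A second construction of the blocks, which builds on earlier work of \v{S}piranec, uses the sunflower lemma and the prime number theorem for arithmetic progressions \cite[Section~4.1]{MSS}.

Two observations make these steps unnecessary.
First, a finite set $Y$ can be moved off itself by a rational rotation whose denominator is \emph{polynomial in $|Y|$}.
Doubling $r$ times gives $2^r$ copies of $Y$ that are disjoint by construction and have a common denominator $\exp(O(r^2))$.
The pigeonhole principle can therefore be applied directly to the moments of the points, and the rotations need not commute.
Second, two blocks suffice if we only aim to lower the largest multiplicity by one.

Several ingredients come from earlier work.
The plan of removing repetitions by a pigeonhole argument on subset sums is that of \cite{MSS}; for the classical PTE problem, see \cite[Section~21.9]{HW}.
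Unions of disjoint rotated copies, products of rotations with a controlled denominator (built from Gaussian primes), and the Cayley transform (used for density) also occur in \cite[Sections~4 and~5]{MSS}.
The existence of rational multiset designs is due to Cui--Xia--Xiang \cite[Lemmas~3.4 and~3.7]{CXX}; we include a short proof that does not require the rationality of the integrals to be established first.
Replacing part of a design by a set with the same moments is known in combinatorial design theory as a \emph{trade}, and trades on the circle are used in \cite{CHY} to produce nonisometric designs.

Section~\ref{sec:orbits} proves an existence theorem for orbits of compact groups, and Section~\ref{sec:classical} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:extensions}, which is not needed for that proof, gives an extension and recovers the abstract weight-removal theorem of \cite{MSS}.

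Throughout, a complex matrix is regarded as the real vector of the real and imaginary parts of its entries, so it is rational when its entries lie in $\Q(\mathrm i)$.
Multisets are added and subtracted through their multiplicities, and $AY:=\{g\by:g\in A,\ \by\in Y\}$.

\section{From Multiset Designs to Designs on Distinct Points}\label{sec:orbits}

In this section we state the existence theorem for orbits (Theorem~\ref{thm:orbit}).
We then construct multiset designs (Lemma~\ref{lem:multiset}) and trades (Lemmas~\ref{lem:copy} and~\ref{lem:trade}), and combine the two.

\subsection{Orbits and condition $(\mathrm R)$}

Let $\Gamma\subseteq\mathrm{GL}_d(\R)$ be a compact group, put $\Gamma(\Q):=\Gamma\cap\mathrm{GL}_d(\Q)$, and let $Z=\Gamma\bx_0$ with $\bx_0\in\Q^d$.
In terms of normalized Haar measure, the invariant probability measure $\mu$ on $Z$ satisfies
\begin{equation}\label{eq:haar}
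\int_Z\varphi\dd\mu=\int_\Gamma\varphi(g\bx)\dd g
\end{equation}
for every $\bx\in Z$ and every bounded Borel function $\varphi$.
In particular, nonempty open subsets of $Z$ have positive measure.
Since $\Gamma$ preserves $\mu$ and $\mathcal P_t(Z)$, it maps multiset $t$-designs to multiset $t$-designs.

\begin{definition}[Condition $(\mathrm R)$]
The pair $(\Gamma,Z)$ satisfies condition $(\mathrm R)$ if the following hold.
\begin{enumerate}
\item[(R1)] $\Gamma(\Q)$ is dense in $\Gamma$.
\item[(R2)] There are a $d\times d$ matrix $P$ over $\Z[s_1,\ldots,s_k]$ and a nonzero $q\in\Z[s_1,\ldots,s_k]$ such that
\[
\gamma(\bs):=P(\bs)/q(\bs)\in\Gamma\qquad(\bs\in\R^k,\ q(\bs)\neq0),
\]
and the map $\bs\mapsto\gamma(\bs)\bx$ is nonconstant for every $\bx\in Z$.
\end{enumerate}
\end{definition}

On the circle, for example, one may take $\gamma(s)$ to be multiplication by $(1+\mathrm is)/(1-\mathrm is)$.

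\begin{theorem}\label{thm:orbit}
Suppose that $(\Gamma,Z)$ satisfies condition $(\mathrm R)$.
For every $t\geq1$ and every closed set $E\subseteq Z$ with $\mu(E)=0$, there is a rational $t$-design contained in $Z\setminus E$.
\end{theorem}

For the rest of this section, assume condition $(\mathrm R)$ and fix $t$.
Let $\Phi:\R^d\to\R^L$ be the vector of all monomials of degree at most $t$, including the constant $1$.

\subsection{Rational multiset designs}

We use the proper separation theorem \cite[Theorems~11.1 and~11.3]{Rockafellar}: if a point $\bp$ lies outside a nonempty convex set $C\subseteq\R^L$, not necessarily closed, then some affine function vanishes at $\bp$, is nonnegative on $C$, and is not identically zero on $C$.

\begin{lemma}\label{lem:multiset}
There is a rational multiset $t$-design on $Z$.
\end{lemma}

\begin{proof}
The set $Z(\Q)\supseteq\Gamma(\Q)\bx_0$ is dense in $Z$ by (R1).
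Put $\bp:=\int_Z\Phi\dd\mu$, and let $C$ be the convex hull of $\Phi(Z(\Q))$.
If $\bp\notin C$, take an affine function $\lambda$ as above.
Then $\lambda\circ\Phi$ is continuous, nonnegative on $Z$ by density, and not identically zero, yet its integral is $\lambda(\bp)=0$.
This is impossible, so $\bp\in C$.
Hence there are $\bx_1,\ldots,\bx_N\in Z(\Q)$ for which
\begin{equation}\label{eq:weights}
\sum_{i=1}^Nw_i\varphi(\bx_i)=\Bigl(\sum_{i=1}^Nw_i\Bigr)\int_Z\varphi\dd\mu
\qquad(\varphi\in\mathcal P_t(Z))
\end{equation}
has a solution in positive real numbers $w_i$.

For real $w_i$, the system \eqref{eq:weights} is equivalent to
\begin{equation}\label{eq:invariance}
\sum_{i=1}^Nw_i\Phi(g\bx_i)=\sum_{i=1}^Nw_i\Phi(\bx_i)
\qquad(g\in\Gamma(\Q)).
\end{equation}
Indeed, \eqref{eq:weights} implies \eqref{eq:invariance} because $\varphi\circ g$ lies in $\mathcal P_t(Z)$ and has the same integral as $\varphi$.
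Conversely, \eqref{eq:invariance} extends to all $g\in\Gamma$ by (R1), and integrating over $\Gamma$ gives \eqref{eq:weights} by \eqref{eq:haar}.
The linear system \eqref{eq:invariance} is homogeneous with rational coefficients, so its rational solutions are dense in its real solutions.
It therefore has a solution in positive rationals, and hence one in positive integers.
Take these integers as multiplicities.
\end{proof}

\subsection{Disjoint copies and trades}

The first lemma moves a finite set off itself at polynomial cost in the denominator.

\begin{lemma}\label{lem:copy}
There is a constant $c>0$ with the following property.
For every nonempty finite set $Y\subseteq Z$, there are $g\in\Gamma(\Q)$ and a positive integer $\delta\leq c|Y|^c$ such that $gY\cap Y=\varnothing$ and $\delta g$ is an integer matrix.
\end{lemma}

\begin{proof}
Let $e\geq1$ bound the degrees of $q$ and of the entries of $P$.
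For each $(\bx,\by)\in Y^2$, the vector $P(\bs)\bx-q(\bs)\by$ has a coordinate that is a nonzero polynomial in $\bs$, by (R2).
The product of $q$ and these $|Y|^2$ polynomials is nonzero and has degree at most $N:=2e|Y|^2$.
By the usual induction on the number of variables, it is nonzero at some $\bs\in\{0,1,\ldots,N\}^k$.
Take $g:=\gamma(\bs)$ and $\delta:=|q(\bs)|=O(|Y|^{2e})$.
\end{proof}

\begin{lemma}\label{lem:trade}
For every nonempty finite set $Y\subseteq Z(\Q)$, there are disjoint nonempty finite sets $A,B\subseteq\Gamma(\Q)$ such that the copies $gY$, $g\in A\cup B$, are pairwise disjoint and
\begin{equation}\label{eq:trade}
\sum_{\bx\in AY}\varphi(\bx)=\sum_{\bx\in BY}\varphi(\bx)
\qquad(\varphi\in\mathcal P_t(Z)).
\end{equation}
\end{lemma}

\begin{proof}
All implied constants are independent of $j$ and $r$.
Put $\Omega_0:=\{\Id\}$.
Given $\Omega_j$, apply Lemma~\ref{lem:copy} to the set $\Omega_jY$ to obtain $g_j$ and $\delta_j$, and put
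\[
\Omega_{j+1}:=\Omega_j\cup g_j\Omega_j.
\]
By induction, $|\Omega_j|=2^j$ and the copies $gY$, $g\in\Omega_j$, are pairwise disjoint.
Thus $\delta_j\leq c(2^j|Y|)^c$.
Choose a positive integer $D_0$ with $D_0Y\subseteq\Z^d$, and put $D_r:=D_0\delta_0\cdots\delta_{r-1}$ for $r\geq1$.
Then
\[
D_r\Omega_rY\subseteq\Z^d,\qquad\log D_r=O(r^2).
\]

For each subset $A\subseteq\Omega_r$, the vector
\[
D_r^{\,t}\sum_{\bx\in AY}\Phi(\bx)
\]
lies in $\Z^L$, and its entries are $O(2^rD_r^{\,t})$ because $Z$ is bounded.
It therefore takes at most $\exp(O(r^2))$ values, whereas $\Omega_r$ has $2^{2^r}$ subsets.
For large $r$, two distinct subsets $A,B$ give the same vector.
Deleting $A\cap B$ from both preserves this equality, which is \eqref{eq:trade}.
Taking $\varphi=1$ gives $|A|=|B|$, and since $A\neq B$, neither set is empty.
\end{proof}

\subsection{Removal of multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
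By Lemma~\ref{lem:multiset}, we may choose a rational multiset $t$-design $\fX$ whose largest multiplicity $m$ is as small as possible.
Suppose that $m\geq2$.
Let $Y$ be the support of $\fX$, take $A,B$ from Lemma~\ref{lem:trade}, and form the rational multiset
\begin{equation}\label{eq:exchange}
\fX':=\sum_{g\in A}g(\fX-Y)+\sum_{g\in B}gY.
\end{equation}
It is obtained from the multiset $t$-design $\sum_{g\in A}g\fX$ by removing $AY$ and inserting $BY$.
By \eqref{eq:trade}, this changes neither side of \eqref{eq:design}, so $\fX'$ is a multiset $t$-design.
The summands in \eqref{eq:exchange} are supported in the pairwise disjoint sets $gY$.
Hence the largest multiplicity of $\fX'$ is $m-1$, a contradiction.
Thus $\fX$ is a rational $t$-design.

Finally, the set $\{g\in\Gamma:g\fX\cap E\neq\varnothing\}$ is closed, and it has Haar measure zero by \eqref{eq:haar}.
Its complement is open and nonempty, so it contains some $g\in\Gamma(\Q)$ by (R1).
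Then $g\fX$ is the required design.
\end{proof}

\section{Rational Designs on Ellipsoids, Matrix Groups, and Grassmannians}\label{sec:classical}

We verify condition $(\mathrm R)$ for all the spaces in Theorem~\ref{thm:main} by one application of the Cayley transform.
In case (i), let $H$ be the real orthogonal group of $M$, acting on $\R^n$.
In case (ii), let $H=Z$ act on matrices by left multiplication.
In case (iii), let $H=\mathrm O(n)$ or $\mathrm U(n)$ act on matrices by $X\mapsto hXh^*$.
Put $M:=\Id$ in the last two cases.

In every case $H$ is compact, and $Z$ is an infinite $H$-orbit containing a rational point: the given point, the identity matrix, or a diagonal projection.
The measure $\mu$ in Theorem~\ref{thm:main} is the $H$-invariant one.
The action on the ambient space is a homomorphism $\pi:H\to\mathrm{GL}_d(\R)$ whose entries are integer polynomials in the real coordinates of $h$.

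\begin{proposition}\label{prop:classical}
The pair $(\pi(H),Z)$ satisfies condition $(\mathrm R)$.
\end{proposition}

\begin{proof}
Let $\mathfrak h$ be the real vector space of $n\times n$ matrices $S$ with $S^*M+MS=0$, where the entries are complex if $H=\mathrm U(n)$ and real otherwise.
It is defined by rational linear equations, so it has a basis $S_1,\ldots,S_k$ of rational matrices.
For $S\in\mathfrak h$, the equation $S\bx=\bx$ implies $2\bx^*M\bx=0$, so $\Id-S$ is invertible.
Put
\[
\cay(S):=(\Id+S)(\Id-S)^{-1}.
\]
Since $(\Id+S)^*M(\Id+S)=(\Id-S)^*M(\Id-S)$, this matrix preserves the form $M$.
Hence $\cay(\mathfrak h)\subseteq H$; for $H=\mathrm{SO}(n)$ we also use that $\cay(\mathfrak h)$ is connected and contains $\Id$.
Conversely, let $h\in H$ with $h+\Id$ invertible, and put $S:=(h-\Id)(h+\Id)^{-1}$.
Then
\[
(h+\Id)^*(S^*M+MS)(h+\Id)=2(h^*Mh-M)=0,
\]
so $S\in\mathfrak h$, and $\cay(S)=h$.
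Thus $\cay(\mathfrak h)$ is a neighborhood of $\Id$ in $H$.

The map $\cay$ is continuous and preserves rationality.
The closure of the group of rational elements of $H$ therefore contains $\cay(\mathfrak h)$, and hence the identity component of $H$.
The groups $\mathrm{SO}(n)$ and $\mathrm U(n)$ are connected.
A full orthogonal group has one further component, which contains the rational reflection $\Id-2\mathbf v\mathbf v^{\mathsf T}M/(\mathbf v^{\mathsf T}M\mathbf v)$ for any nonzero $\mathbf v\in\Q^n$.
So the rational elements are dense in $H$, and applying $\pi$ gives (R1).

For (R2), put $\gamma(\bs):=\pi(\cay(s_1S_1+\cdots+s_kS_k))$.
Its entries lie in $\Q(s_1,\ldots,s_k)$, so it has the form $P/q$.
If $\gamma(\bs)\bx$ were constant for some $\bx\in Z$, it would equal $\gamma(\mathbf0)\bx=\bx$.
The stabilizer of $\bx$ would then be open in the compact group $H$, and so of finite index.
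This is impossible because $Z$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All points of the infinite orbit $Z$ have the same mass, so finite sets are null.
Apply Proposition~\ref{prop:classical} and Theorem~\ref{thm:orbit}.
\end{proof}

\section{Extensions and an Open Problem}\label{sec:extensions}

\subsection{Arbitrary compact groups}

Two standard theorems show that (R2) may be dropped from Theorem~\ref{thm:orbit}.
First, a compact subgroup of $\mathrm{GL}_d(\R)$ is the real zero set of a family of polynomials \cite[Chapter~3, Section~4]{OV}.
Second, a connected linear algebraic group over $\Q$ admits a dominant rational map, defined over $\Q$, from an affine space \cite[Theorem~18.2]{Borel}.

\begin{corollary}
The conclusion of Theorem~\ref{thm:orbit} holds under \textup{(R1)} alone.
\end{corollary}

\begin{proof}
If $Z$ is finite, then $E=\varnothing$ and $Z=\Gamma(\Q)\bx_0$ is itself a rational design.
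Suppose that $Z$ is infinite, and let $\mathbf G$ be the Zariski closure of $\Gamma(\Q)$ in $\mathrm{GL}_d$.
It is defined over $\Q$, and $\mathbf G(\R)=\Gamma$ by (R1) and the first theorem.
The second theorem gives a dominant rational map $\gamma=P/q$ to the identity component $\mathbf G^\circ$.
If $\gamma(\bs)\bx$ were constant for some $\bx\in Z$, then $\mathbf G^\circ$ would fix $\bx$, and $Z$ would be finite.
Hence (R2) holds.
\end{proof}

\subsection{The abstract weight-removal theorem}

The tool used in \cite{MSS} to remove repetitions, \cite[Theorem~3.4]{MSS}, allows nonlinear actions and nonpolynomial functions.
It too follows from the exchange \eqref{eq:exchange}.
Here we find the trade by the grid count and the passage to a sublattice used in \cite[Lemma~2.11 and Proposition~5.10]{MSS}.
For a space $\mathcal V$ of integrable functions, define $\mathcal V$-designs by replacing $\mathcal P_t(Z)$ with $\mathcal V$ in \eqref{eq:design}.

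\begin{proposition}\label{prop:abstract}
Let $G\cong\Z^2$ act on a probability space $(Z,\mu)$ by measure-preserving bijections, and suppose that it acts freely on an invariant subset $W_0$.
Let $\mathbb K\subseteq\C$ be a number field.
Let $\mathcal V$ be the real span of $1$ and the real and imaginary parts of finitely many integrable functions $\varphi_l$, where $\varphi_l(g\bx)=\chi_l(g)\varphi_l(\bx)$ for characters $\chi_l:G\to\mathbb K^\times$.
If $W_0$ supports a multiset $\mathcal V$-design, then $W_0\setminus E$ contains a $\mathcal V$-design for every finite set $E$.
\end{proposition}

\begin{proof}
Let $Y\subseteq W_0$ be finite and nonempty.
By freeness, $gY$ meets $Y$ for only finitely many $g$.
Choose a finite-index subgroup $\langle u,v\rangle\cong\Z^2$ containing none of these elements except the identity.
The copies $gY$ with $g\in\Omega_r:=\{u^iv^j:0\leq i,j<r\}$ are then pairwise disjoint.

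In a $\Q$-basis of $\mathbb K$, multiplication by $\chi_l(u)$ or $\chi_l(v)$ is given by a fixed rational matrix.
The coordinates of the numbers $\chi_l(g)$, $g\in\Omega_r$, thus have absolute values and a common denominator at most $\exp(O(r))$.
Hence the tuple $\bigl(|A|,(\sum_{g\in A}\chi_l(g))_l\bigr)$ takes at most $\exp(O(r))$ values on the $2^{r^2}$ subsets $A\subseteq\Omega_r$.
As in Lemma~\ref{lem:trade}, two disjoint nonempty subsets $A,B$ have the same tuple when $r$ is large.
Since
\[
\sum_{\bx\in AY}\varphi_l(\bx)=\sum_{g\in A}\chi_l(g)\sum_{\by\in Y}\varphi_l(\by),
\]
the identity \eqref{eq:trade} holds for all $\varphi\in\mathcal V$.

The group $G$ preserves $\mu$ and $\mathcal V$, so repeated use of \eqref{eq:exchange} yields a $\mathcal V$-design $\fX\subseteq W_0$.
By freeness, $g\fX$ avoids $E$ for all but finitely many $g\in G$.
\end{proof}

In the notation of \cite[Theorem~3.4]{MSS}, apply Proposition~\ref{prop:abstract} to the group $\langle g_1,g_2\rangle$ and the set $W_0=W(\Q)$.
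If $g=g_1^ag_2^b$ fixes a point of $W(\Q)$, then hypothesis (c) there gives $\chi_0(g)=1$ and hence $\nu(g)=0$, and condition $(\mathrm D)$ there gives $a=b=0$.
So this group is isomorphic to $\Z^2$ and acts freely, and that theorem follows.

\subsection{An open problem}

Our proof uses one trade for each unit of multiplicity, so the designs it produces are very large.
It does not address the minimum sizes determined in \cite{MSS,CHY}.
On the circle, Cheng--Hu--Yu \cite[Corollary~2.15]{CHY} give the lower bound $\exp((\frac12+o(1))\,t\log t)$.

\begin{problem}
Are there rational $t$-designs on $\mathbb S^1$ with at most $\exp(O(t\log t))$ points?
\end{problem}

\end{document}
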